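\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{facts}[subsection]{Standard facts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mgoth}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
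\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Automorphisms fixing a subvariety]{Criteria for approximation by automorphisms fixing a subvariety of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the work of Anders\'en, Lempert, Forstneri\v c and Rosay (\cite{A1}, \cite{AL}, \cite{FR}), an isotopy of injective holomorphic maps that starts at the identity and keeps a compact subset of $\C^n$ ($n\ge 2$) polynomially convex can be approximated on this subset by automorphisms. Varolin \cite{V} showed that the same is true on Stein manifolds with the density property, i.e. on those where complete holomorphic vector fields generate a dense Lie subalgebra of all holomorphic vector fields. Kaliman and Kutzschebauch found a criterion for this property in terms of compatible pairs of vector fields. They deduced that it holds for every connected linear algebraic group other than a torus or $\C_+$ \cite[Theorems 2 and 3]{KK}. They also studied Forstneri\v c's question whether the Lie algebra of vector fields vanishing on a subvariety $X$ of codimension at least 2 is generated by its complete elements. The purpose of such a statement is the following kind of approximation.

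\begin{definition}\label{AL}
Let $Y$ be an affine algebraic manifold and $\cI\subset\cO_Y$ a coherent analytic sheaf of ideals with zero set $Z$. For holomorphic maps $\Phi,\Psi$ from an open set $\Omega\subset Y$ to $Y$ we write $\Phi\equiv\Psi \bmod \cI$ if $f\circ\Phi-f\circ\Psi\in\cI(\Omega)$ for all $f\in\cO(Y)$. Let $\Aut(Y,\cI)$ be the group of holomorphic automorphisms congruent to the identity. An $\cI$-isotopy is a $C^1$-family of injective holomorphic maps $\Phi_t:\Omega\to Y$, $t\in[0,1]$, such that
$$\Phi_0=\id,\qquad \Phi_t\equiv \id \bmod \cI,\qquad \Phi_t(\Omega\setminus Z)\subset Y\setminus Z .$$
We say that $Y$ has the \emph{Anders\'en-Lempert property along} a closed algebraic subset $X$ if the following holds for every $\cI$ with $Z\subset X$. Whenever $\Phi_t$ is an $\cI$-isotopy and $K\subset\Omega$ is a compact set such that all $\Phi_t(K)$ are holomorphically convex in $Y$, the map $\Phi_1$ is a uniform limit on $K$ of elements of $\Aut(Y,\cI)$.
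\end{definition}

For $Y=\C^n$ the question has a positive answer when $\dim T_xX<n$ for all $x\in X$ \cite[Theorem 6]{KK}, and this gives the approximation for the ideal of such an $X$. For an arbitrary $X\subset\C^n$ of codimension at least 2, the complete fields vanishing on $X$ generate all fields that vanish on $X$ to some high order depending on $X$ \cite[Theorem 4]{KK}. This relative density property was later established for toric varieties by Kutzschebauch, Leuenberger and Liendo \cite{KLL}, and for flexible varieties with a compatible pair by Kaliman \cite[Theorem 2.15]{K2}; see also the survey \cite{FK}. It applies only to isotopies that agree with the identity to high order along $X$. In \cite[Remark 4.5]{KK} the condition on $T_xX$ is conjectured to be essential, and a singular polynomial curve in $\C^3$ is proposed as a test case.

We show that approximation needs no condition on the singularities of $X$ and no loss in the order of contact. Our main result (Theorem \ref{groups}) is that \emph{a connected linear algebraic group $G$, other than a torus or $\C_+$, has the Anders\'en-Lempert property along every algebraic subset of codimension at least $2$ that contains no coset of $G_0$}. Here $G_0$ is the intersection of the kernels of all characters of $G$. The restriction on cosets is vacuous for $\C^n$, for semi-simple groups, and whenever $G=G_0$. For $X=\emptyset$ one recovers the approximation theorem given by \cite[Theorem 3]{KK}. The same property holds along all subsets of codimension at least 2 in any flexible manifold with two commuting compatible locally nilpotent derivations (Corollary \ref{pair}).

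These results cannot be obtained from complete fields vanishing on $X$, because the answer to Forstneri\v c's question is negative. In fact, \emph{for every $\ell$, each affine algebraic manifold of dimension $n\ge3$ contains irreducible subvarieties $X$ of all dimensions $1,\dots,n-2$ for which the complete holomorphic fields vanishing on $X$ do not generate, even approximately, the fields with coefficients in the $\ell$-th power of the ideal of $X$} (Theorem \ref{failure}). The curve $(t^6,t^8,t^9)$ confirms the prediction of \cite{KK} (Example \ref{curve}).

Section 2 contains our criterion. The idea is to use automorphisms that do move $X$, but preserve a fibration whose general fibers meet $X$ in finite sets. The fibration prevents distant parts of $X$ from entering a given compact set, and on that set the error can be corrected by Cartan's Theorem B. Fiber-preserving automorphisms have been used for other interpolation problems by Kaliman \cite{K1} and by Kutzschebauch and Ramos-Peon \cite{KR}. In section 3 we construct such fibrations, using the bracket formula of \cite{KK}. In section 4 we find a local obstruction to completeness by means of Newton polytopes, and deduce the negative results.

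\section{A criterion for approximation with interpolation.}

\begin{notation}\label{not}
We fix a closed embedding $Y\subset\C^N$. A ball in $Y$ is the intersection of $Y$ with a Euclidean ball centered at the origin. We fix also $X$, $\cI$ and $Z\subset X$ as in Definition \ref{AL}, and denote the holomorphic tangent sheaf by $\cT$. The pull-back of a subsheaf of $\cO_Y$ or $\cT$ to $\C\times Y$ is denoted by the same letter; its sections are sections of the original sheaf depending holomorphically on time. The velocity of a family $\Phi_t$ of injective maps is the vector field $\dot\Phi_t\circ\Phi_t^{-1}$.

A \emph{control} is a piecewise continuous family $v=(v_t)_{t\in[0,1]}$ of global sections of $\cI\cT$. We denote by $D(v)$ the open set of points whose trajectories exist for $0\le t\le1$, and by $\phi^v:D(v)\to Y$ the time-one map. Note that $Z\subset D(v)$. Compositions and inverses of maps of the form $\phi^v$ are again of this form.
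\end{notation}

\begin{facts}\label{facts}
We use Cartan's Theorem B and the Oka-Weil theorem for coherent sheaves, the closedness of their spaces of sections, and the convergence of Euler's method. The last implies that the flow of a sum of vector fields is a limit of compositions of flows of the summands \cite[Section 4.8]{F2}. We need also the following.

(a) If holomorphic maps $\phi_k$ converge to an injective map $\phi$ near a compact set $K$, then for large $k$ they are injective near $K$, and their inverses are defined and converge to $\phi^{-1}$ near $\phi(K)$.

(b) Let $\cS\subset\cT$ be a coherent subsheaf closed under brackets. A family that starts at the identity and has velocity in $\cS$ preserves $\cS$, since the pull-backs of local generators satisfy a linear differential equation. Hence such families can be composed and inverted without leaving this class.

(c) Consider two ordinary differential equations depending holomorphically on a parameter $y\in Y$. If their right-hand sides and initial values are congruent modulo $\cI$, then so are their solutions. This follows from uniqueness of solutions with values in the finite-dimensional algebras $\cO_{Y,z}/(\cI_z+\mgoth_z^k)$ and Krull's intersection theorem. In particular, $\phi^v\equiv\id\bmod\cI$ for every control $v$.

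(d) If $\Phi_t\equiv\id\bmod\cI$ is a family of injective maps on $\Omega$, then its velocity lies in $\cI\cT$ near each point $z\in Z\cap\Omega$. Indeed, the coordinates of $\dot\Phi_t$ lie in $\cI_z$. The automorphism $\Phi_t^*$ of the Noetherian ring $\cO_{Y,z}$ maps $\cI_z$ into itself, and therefore onto itself.
\end{facts}

\begin{lemma}\label{hull}
{\rm (1)} If $v$ is a control and $K\subset D(v)$ is compact, then the holomorphic hull $\widehat K$ lies in $D(v)$.

{\rm (2)} If $K\subset L$ are holomorphically convex compact sets and $A\subset Y$ is a closed analytic subset, then $K\cup(L\cap A)$ is holomorphically convex.

{\rm (3)} If $\Psi_k\to\id$ near a holomorphically convex compact set $Q$, then $\Psi_k(Q)$ is holomorphically convex for large $k$.
\end{lemma}

\begin{proof}
(1) As long as the flow exists on $\widehat K$, its coordinates are holomorphic near $\widehat K$, and so are bounded there by their maxima on $K$. Thus no trajectory starting in $\widehat K$ escapes to infinity.

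(2) Let $p\in L\setminus(K\cup A)$. Take $f,g\in\cO(Y)$ with $f|_A=0$ and $f(p)=g(p)=1>\max_K|g|$. For large $m$ the function $fg^m$ separates $p$ from $K\cup(L\cap A)$.

(3) Choose a small Stein Runge neighborhood $U$ of $Q$. For large $k$ it contains $\Psi_k(Q)$, and $\Psi_k^{-1}$ is defined on $U$. The functions $f\circ\Psi_k^{-1}$, $f\in\cO(Y)$, show that $\Psi_k(Q)$ is holomorphically convex in $U$, and hence in $Y$.
\end{proof}

The next notion plays the role that compatible pairs play in \cite{KK}.

\begin{definition}\label{fibration}
A \emph{dense fibration} on $Y$ is a triple $(\pi,h,V)$, where $\pi:Y\to\C^k$ is a morphism, $h\in\C[Y]\setminus\{0\}$ is a polynomial in the coordinates of $\pi$, and $V$ is a nonzero $\C[Y]$-module of algebraic vector fields, such that

(i) $V$ is closed under brackets and annihilates the coordinates of $\pi$;

(ii) $hV$ is contained in the Lie algebra $\Lie(V)$ generated by the complete fields that belong to $V$.

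\noindent It is called \emph{transversal} to $X$ if the restriction of $\pi$ to $X\setminus h^{-1}(0)$ has finite fibers.
\end{definition}

Given a dense fibration, let $\cV_i\subset\cT$ be the analytic subsheaf generated by $h^iV$, and set $\cW_i=\cV_i\cap\cI\cT$ for $i\ge0$. These sheaves are coherent, and $\cV_i$ is closed under brackets. Our first step is to extend a flow, approximately, to an arbitrarily large ball.

\begin{lemma}\label{ball}
Let $u$ be a section of $\cW_{i+1}$ over $\C\times Y$ with flow $\phi_t$. Let $A\subset D(u)$ be compact, let $Q$ be a holomorphically convex compact set, and let $W\supset A\cup Q$ be an open ball. Then there is a family of injective holomorphic maps $\Phi_t:W\to Y$, holomorphic in $t$ near $[0,1]$, such that

{\rm (1)} $\Phi_0=\id$, $\Phi_t\equiv\id\bmod\cI$, and the velocity of $\Phi_t$ lies in $\cV_i$;

{\rm (2)} $\Phi_t$ is as close as we wish to $\phi_t$ on $A$, uniformly for $t\in[0,1]$;

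{\rm (3)} the trace $\{(t,\Phi_t(y)):t\in[0,1],\ y\in Q\}$ is holomorphically convex in $\C\times Y$.
\end{lemma}

\begin{proof}
Let $W'$ be an open ball containing the closure of $W$. By Lemma \ref{hull} (1), the hull $P$ of $A\cup(Z\cap\overline{W'})$ lies in $D(u)$. Hence $\phi_t(y)$ is defined and holomorphic on $\Delta\times U$, where $\Delta\subset\C$ is a convex neighborhood of $[0,1]$ and $U$ is a Stein neighborhood of $P$. We shall shrink $\Delta$ and $U$ finitely many times without changing the notation.

By \ref{facts} (b), the closed linear span of the complete sections of $\cV_0$ is invariant under the flows of these sections. So it is a Lie algebra, and it contains $hV$. Multiplication by the first integral $h^i$ preserves completeness. Since $u$ is a combination of generators of $h^{i+1}V$ with coefficients in $\cO(\C\times Y)$, it is a locally uniform limit of finite sums $\sum_a c_a(t)\xi_a$. Here the $c_a$ are polynomials and the $\xi_a$ are complete sections of $\cV_i$. Apply Euler's method with $m$ steps on the segment $[0,t]$ to such a sum. That is, for $j=0,\dots,m-1$ in turn, compose the flows of the $\xi_a$ for the times $\frac tm c_a(\frac{jt}m)$. We obtain a sequence of families of automorphisms $F_t$ of $Y$, holomorphic in $t\in\C$, with $F_0=\id$ and velocity in $\cV_i$, such that $F_t\to\phi_t$ on $\Delta\times U$. All limits below are taken along this sequence, whose index we omit.

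Set $G_t=F_t^{-1}\circ\phi_t$. By \ref{facts} (a), $G_t\to\id$ on $\Delta\times U$. The velocity of $G_t$ lies in $\cV_i$, and it tends to zero by the Cauchy estimates in $t$. Let $\theta_1,\dots,\theta_p$ generate $h^iV$. By Theorem B and the open mapping theorem we can write
\begin{equation}\label{G}
\dot G_t(y)=\sum_{l} g_l(t,y)\,\theta_l(G_t(y)),\qquad g_l\to0\ \text{ in }\cO(\Delta\times U).
\end{equation}
Put $U'=U\cap W'$. Since $Z\cap W'\subset U'$, Theorem B shows that the map
$$\cO(\Delta\times W')\oplus\cI(\Delta\times U')\to\cO(\Delta\times U')$$
is surjective, and therefore open. Hence there are $\tilde g_l\to0$ in $\cO(\Delta\times W')$ with $\tilde g_l\equiv g_l\bmod\cI$ on $\Delta\times U'$. Define $\psi_t(y)$ by
\begin{equation}\label{psi}
\dot\psi_t(y)=\sum_l\tilde g_l(t,y)\,\theta_l(\psi_t(y)),\qquad\psi_0(y)=y .
\end{equation}
Far enough along the sequence, $\psi_t(y)$ exists on a fixed neighborhood of $[0,1]\times\overline W$, and $\psi_t\to\id$ there. In particular, $\psi_t$ is injective on $W$. Its velocity $\sum_l\tilde g_l(t,\psi_t^{-1}(\cdot))\theta_l$ lies in $\cV_i$. Comparing (\ref{G}) with (\ref{psi}) and using \ref{facts} (c), we get $\psi_t\equiv G_t\bmod\cI$ near $Z\cap W$.

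Now let $\Phi_t=F_t\circ\psi_t$. Near $Z\cap W$ we have $\Phi_t\equiv F_t\circ G_t=\phi_t\equiv\id$, which gives (1). Statement (2) follows from $F_t\to\phi_t$ and $\psi_t\to\id$. For (3), apply Lemma \ref{hull} (3) to the set $[0,1]\times Q\subset\C\times Y$ and the maps $(t,y)\mapsto(t,\psi_t(y))$. Then apply the automorphism $(t,y)\mapsto(t,F_t(y))$.
\end{proof}

The maps $\Phi_t$ need not form an $\cI$-isotopy, since $\Phi_t(W)$ may meet $Z\setminus W$. Transversality allows us to overcome this, one stratum of the base at a time.

\begin{proposition}\label{confine}
Let $(\pi,h,V)$ be transversal to $X$. There is an integer $r\ge1$ with the following property. For every global section $v$ of $\cW_r$ over $Y$ and all compact sets $K\subset D(v)$ and $L\subset Y$, the map $\phi^v$ is a uniform limit on $K$ of maps $\phi^{w}$, where $w$ is a control with $K\cup L\subset D(w)$.
\end{proposition}

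\begin{proof}
Regard $h$ as a polynomial on $\C^k$. A quasi-finite morphism of varieties is finite over a dense open subset of its target. By Noetherian induction there are closed algebraic sets
$$h^{-1}(0)=S_0\subset S_1\subset\dots\subset S_r=\C^k$$
such that $\pi|_X$ is proper over each $S_j\setminus S_{j-1}$. Then so is $\pi|_Z$. By Lemma \ref{hull} (1) we may suppose that $K\subset L$ are holomorphically convex. By Lemma \ref{hull} (2), so are the sets
$$Q_j=K\cup(L\cap\pi^{-1}(S_j)).$$
We prove by induction on $j$ that there is a section $v^j$ of $\cW_{r-j}$ over $\C\times Y$ such that $Q_j\subset D(v^j)$ and $\phi^{v^j}$ is as close as we wish to $\phi^v$ on $K$. The case $j=r$ is the assertion. For $j=0$ take $v^0=v$, which vanishes on $\pi^{-1}(S_0)$.

Suppose that $u=v^{j-1}$ is given, and let $\phi_t$ be its flow. Choose an open neighborhood $O$ of $Q_{j-1}$ whose closure $A$ is a compact subset of $D(u)$. Then $\pi(Q_j\setminus O)$ is a compact subset of $S_j\setminus S_{j-1}$. Hence
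$$Z'=Z\cap\pi^{-1}(\pi(Q_j\setminus O))$$
is compact. Choose an open ball $W$ containing $L$, $Z'$ and all $\phi_t(A)$, $t\in[0,1]$. Let $\Phi_t$ be given by Lemma \ref{ball} for $i=r-j$ and $Q=Q_j$, with the approximation so close that $\Phi_t(A)\subset W$ for $t\in[0,1]$.

\emph{Claim.} If $y\in Q_j$, $t\in[0,1]$ and $z=\Phi_t(y)\in Z$, then $z=y$.

If $y\in O$, then $z\in\Phi_t(A)\subset W$. If $y\notin O$, then $z\in Z'\subset W$, because $\Phi_t$ has velocity in $\cV_i$ and so preserves $\pi$. In both cases $z\in Z\cap W$. Thus $\Phi_t(z)=z=\Phi_t(y)$, and the Claim follows from the injectivity of $\Phi_t$ on $W$.

By the Claim and \ref{facts} (d), the velocity of $\Phi_t$ is a section of $\cW_{r-j}$ near the trace of $Q_j$ in $\C\times Y$. This trace is holomorphically convex. So the velocity can be approximated, uniformly on a neighborhood of the trace, by a global section $v^j$ of $\cW_{r-j}$. If the approximation is close enough, the flow of $v^j$ exists on $Q_j$ and is close to $\Phi_t$ there. On $K\subset A$ it is therefore close to $\phi_t$, which completes the induction.
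\end{proof}

\begin{theorem}\label{criterion}
Let $X$ be a closed algebraic subset of an affine algebraic manifold $Y$. Suppose that for every $y\in Y$ the space $T_yY$ is spanned by the values at $y$ of the modules $hV$, where $(\pi,h,V)$ runs over the dense fibrations transversal to $X$. Then $Y$ has the Anders\'en-Lempert property along $X$.
\end{theorem}

\begin{proof}
The spanning condition is Zariski open, so finitely many fibrations $(\pi_\alpha,h_\alpha,V_\alpha)$ suffice for all points. Let $r_\alpha$ be given by Proposition \ref{confine}. The modules $h_\alpha^{r_\alpha}V_\alpha$ generate $\cT$. By Theorem B, every global section of $\cI\cT$ is then a sum of global sections of the corresponding sheaves $\cW_{\alpha,r_\alpha}$.

\emph{Claim.} The conclusion of Proposition \ref{confine} holds for every control $v$.

By Euler's method, $\phi^v$ is approximated on $K$ by compositions $\phi^{u_m}\circ\dots\circ\phi^{u_1}$, where each $u_j$ is a time-independent section of one of the $\cW_{\alpha,r_\alpha}$. Using Proposition \ref{confine}, replace $u_1,u_2,\dots$ in turn by controls $w_1,w_2,\dots$. We choose $w_j$ so that $\phi^{w_j}$ is close to $\phi^{u_j}$ on a compact neighborhood of $\phi^{u_{j-1}}\circ\dots\circ\phi^{u_1}(K)$, and so that $D(w_j)$ contains $\phi^{w_{j-1}}\circ\dots\circ\phi^{w_1}(K\cup L)$. The composition of the $\phi^{w_j}$ proves the Claim.

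Now let $\Phi_t$ and $K$ be as in Definition \ref{AL}. By \ref{facts} (d) and the condition $\Phi_t(\Omega\setminus Z)\subset Y\setminus Z$, the velocity of $\Phi_t$ is a section of $\cI\cT$ over $\Phi_t(\Omega)$. Cover $[0,1]$ by finitely many closed intervals, on each of which the sets $\Phi_t(K)$ have a common holomorphically convex compact neighborhood contained in all $\Phi_t(\Omega)$. Subdivide these intervals and apply the Oka-Weil theorem on the neighborhoods. This gives a piecewise constant control $v$ such that $K\subset D(v)$ and $\phi^v$ is close to $\Phi_1$ on $K$.

It remains to approximate $\phi^v$ by automorphisms. Apply the Claim first to a map of the form $\phi^w$, and then to the inverse of the result. In view of \ref{facts} (a), this makes both the domain and the image contain any prescribed closed ball. At the same time the map and its inverse change as little as we wish on prescribed compact subsets of their former domains. Starting from $\phi^v$ and repeating this for an exhausting sequence of balls, with summable errors, we obtain maps $\phi_k\equiv\id\bmod\cI$ such that both $\phi_k$ and $\phi_k^{-1}$ converge locally uniformly on $Y$. The two limits are mutually inverse. Hence $\lim\phi_k$ belongs to $\Aut(Y,\cI)$, and it is as close as we wish to $\phi^v$ on $K$.
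\end{proof}

\begin{remark}
Under the assumption of Theorem \ref{criterion}, the modules $h_\alpha V_\alpha$ add up to the module of all algebraic vector fields. So $Y$ has also the algebraic density property.
\end{remark}

\section{Flexible manifolds and linear algebraic groups.}

A connected affine algebraic manifold is called flexible if locally nilpotent derivations span each of its tangent spaces. In dimension at least 2, the group generated by their flows is $m$-transitive for every $m$. Moreover, the isotropy group of a point $y$ induces all of $SL(T_yY)$ \cite[Theorems 0.1 and 4.14, Remark 4.16]{AFKKZ}.

We use the following case of Kaliman's relative version \cite[Theorem 1.4]{K2} of the transversality theorem \cite[Theorem 1.15]{AFKKZ}. Let $\kappa:P\to B$ be a smooth morphism of smooth irreducible varieties. Suppose that a group of automorphisms of $P$ over $B$ is generated by a conjugation-invariant family of one-parameter unipotent subgroups, and is transitive on each fiber. Then there are subgroups $H_1,\dots,H_s$ in this family such that for any locally closed $E,E'\subset P$ and general $(\alpha_1,\dots,\alpha_s)\in H_1\times\dots\times H_s$
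\begin{equation}\label{kleiman}
\dim\big(E'\cap\alpha_1\cdots\alpha_s(E)\big)\le\dim(E'\times_BE)+\dim B-\dim P .
\end{equation}

\begin{lemma}\label{position}
Let $Y=\T\times Y_0$, where $\T$ is a (possibly trivial) torus and $Y_0$ is flexible of dimension $d\ge2$. Let $\rho$ be a morphism defined on $\T$. Let $\sigma$ be a morphism defined on an open set $Y_0'\subset Y_0$, with fibers of dimension at most $d-e$. Suppose that a closed algebraic set $X\subset Y$ meets each $\rho^{-1}(b)\times Y_0$ in dimension at most $e$. Then there are algebraic automorphisms $\alpha$ of $Y$, arbitrarily close to the identity on compact sets, such that $\rho\times\sigma$ has finite fibers on $\alpha(X)\cap(\T\times Y_0')$.
\end{lemma}

\begin{proof}
Fix $m>\dim\T+e$. Let $P\subset Y^m$ be the set of $m$-tuples of distinct points and $\kappa:P\to\T^m$ the projection. Consider the group generated by the flows of all locally nilpotent derivations of $\C[Y]$ that annihilate $\C[\T]$. We first check that it is transitive on the fibers of $\kappa$.

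Take locally nilpotent derivations $\delta_1,\dots,\delta_d$ on $Y_0$ that are independent at a general point, and nonconstant $f_i\in\Ker\delta_i$. For general points $p_1,\dots,p_k\in Y_0$ the locally nilpotent fields $\prod_{l\ge2}(f_i-f_i(p_l))\,\delta_i$ span $T_{p_1}Y_0$ and vanish at $p_2,\dots,p_k$. By $k$-transitivity such fields exist for any distinct points. Multiplying them by functions on $\T$, we see that all orbits are open in the fibers of $\kappa$. These fibers are irreducible, so each of them is one orbit.

Let $E\subset P$ consist of the tuples of points of $X$ with a common value of $\rho$. Then $\dim E\le\dim\T+me$. Let $E'\subset P$ consist of the tuples of points of $\T\times Y_0'$ with a common value of $\sigma$. It has codimension at least $(m-1)e$ in each fiber of $\kappa$. By (\ref{kleiman}), a general $\alpha=\alpha_1\cdots\alpha_s$ satisfies
$$\dim(E'\cap\alpha(E))\le\dim\T+e<m,$$
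and such an $\alpha$ can be taken arbitrarily close to the identity. If a fiber of $\rho\times\sigma$ on $\alpha(X)\cap(\T\times Y_0')$ contained a curve, the $m$-tuples of its points would violate this inequality.
\end{proof}

\begin{theorem}\label{flexible}
Let $Y$ be a flexible manifold of dimension $n\ge2$ that has a dense fibration with general fibers of dimension at most $c\le n$. Then $Y$ has the Anders\'en-Lempert property along every closed algebraic subset $X$ of codimension at least $c$.
\end{theorem}

\begin{proof}
Let $(\pi,h,V)$ be the fibration. Multiplying $h$ by a polynomial in $\pi$, we may suppose that all fibers of $\pi$ on $\{h\ne0\}$ have dimension at most $c$. Let $y\in Y$. The automorphism group is transitive and its isotropy representation is irreducible. So there are algebraic automorphisms $\beta_1,\dots,\beta_n$ such that the values of the modules $\beta_i^*(hV)$ span $T_yY$. Apply Lemma \ref{position} to $\beta_i(X)$, with trivial $\T$, $\sigma=\pi$, $Y_0'=\{h\neq0\}$ and $e=n-c$. We get automorphisms $\alpha_i$ such that the pull-back of $(\pi,h,V)$ by $\alpha_i\circ\beta_i$ is transversal to $X$. If the $\alpha_i$ are close to the identity, these pull-backs still span $T_yY$. Now apply Theorem \ref{criterion}.
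\end{proof}

To construct dense fibrations we use the formula behind \cite[Theorem 2]{KK}. Let $\delta,\theta$ be complete fields, and let $s\in\Ker\theta$ satisfy $\delta(s)\in\Ker\delta$. Then for $f\in\Ker\delta$ and $g\in\Ker\theta$
\begin{equation}\label{bracket}
[f\delta,sg\theta]-[sf\delta,g\theta]=fg\,\delta(s)\,\theta,
\end{equation}
and the four fields on the left are complete. Recall that two nonzero commuting locally nilpotent derivations $\delta_1,\delta_2$ are compatible if $\Span(\Ker\delta_1\cdot\Ker\delta_2)$ contains a nonzero ideal.

\begin{corollary}\label{pair}
A flexible manifold with two commuting compatible locally nilpotent derivations has the Anders\'en-Lempert property along every closed algebraic subset of codimension at least $2$.
\end{corollary}

\begin{proof}
Let $B=\Ker\delta_1\cap\Ker\delta_2$. The kernel of a nonzero derivation contains no nonzero ideal, so neither kernel contains the other. Hence there are $s_1\in\Ker\delta_2$ and $s_2\in\Ker\delta_1$ with $b_i=\delta_i(s_i)\in B\setminus\{0\}$. The largest ideal in $\Span(\Ker\delta_1\cdot\Ker\delta_2)$ is invariant under both flows, so it contains a nonzero $b_0\in B$. Set $h=b_0b_1b_2$ and $V=\C[Y]\delta_1+\C[Y]\delta_2$. By (\ref{bracket}) we have $hV\subset\Lie(V)$. The localization $\C[Y]_h$ is the polynomial ring $B_h[s_1,s_2]$. As coordinates of $\pi$ take $h$ and finitely many elements of $B$ that, together with $1/h$, generate $B_h$. Then $(\pi,h,V)$ is a dense fibration whose general fibers are planes.
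\end{proof}

\begin{example}\label{sl2}
Let $Y$ be $SL_2(\C)=\{ad-bc=1\}$ or $PGL_2(\C)$. In the second case $\C[Y]$ consists of the even functions on $SL_2(\C)$. Let $V$ be generated by the complete fields
$$\delta_1=a\partial_c+b\partial_d,\qquad\delta_2=a\partial_b+c\partial_d,\qquad\theta=b\partial_b-c\partial_c .$$
They satisfy $[\delta_1,\delta_2]=0$, $[\theta,\delta_1]=\delta_1$ and $[\theta,\delta_2]=-\delta_2$. We show that $\pi=h=a^2$ gives a dense fibration.

The ideal $a^2\C[Y]$ is spanned by monomials $a^ic^jd^k$ and $a^ib^jd^k$ with $i\ge2$. For $j=0$ the product of such a monomial with $\theta$ is complete. For $j\ge1$ write $a^ic^jd^k=fg\,\delta_2(ad)$ with $f=a^\epsilon c^{j-1}$ and $g=a^{i-1-\epsilon}d^k$, where $\epsilon\in\{0,1\}$ makes $f$ even. Then $f,g\in\C[Y]$, and (\ref{bracket}) with $s=ad$ gives $a^ic^jd^k\theta\in\Lie(V)$. The monomials containing $b$ are treated with $\delta_1$. Thus $a^2\C[Y]\theta\subset\Lie(V)$. The automorphism $\exp\delta_i$ preserves $a^2$ and $\Lie(V)$, and sends $\theta$ to $\theta\pm\delta_i$. Hence $a^2V\subset\Lie(V)$. So Theorem \ref{flexible} applies to both groups with $c=2$.
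\end{example}

\begin{proposition}\label{torus}
Let $Y=\T\times Y_0$, where $\T$ is a torus, $Y_0$ is flexible, and both have positive dimension. Then $Y$ has the Anders\'en-Lempert property along every closed algebraic subset $X$ of codimension at least $2$ that contains no fiber $\{\tau\}\times Y_0$.
\end{proposition}

\begin{proof}
Let $d=\dim Y_0$. All fibers of $X\to\T$ have dimension at most $d-1$. Outside the zero set of some nonzero $q\in\C[\T]$ they have dimension at most $d-2$ (they are empty if $d=1$). Let $C\subset\T$ be a one-dimensional subtorus on which the characters occurring in $q$ remain distinct. Denote by $\theta$ its generating field and by $\rho:\T\to\T/C$ the quotient morphism. The fields $\theta$ of all such subtori span the tangent spaces of $\T$. The function $q$ does not vanish identically on any coset of $C$. Hence $X$ meets each $\rho^{-1}(b)\times Y_0$ in dimension at most $d-1$.

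Let $\delta$ be a nonzero locally nilpotent derivation on $Y_0$, and choose $s\in\C[Y_0]$ with $h=\delta(s)\in\Ker\delta\setminus\{0\}$. As in Corollary \ref{pair}, there is a morphism $\sigma$ on $Y_0$, given by first integrals of $\delta$ including $h$, whose fibers on $Y_0'=\{h\ne0\}$ are lines. Put $\pi=\rho\times\sigma$ and $V=\C[Y]\theta+\C[Y]\delta$. Since $\C[\T]\subset\Ker\delta$ and $\C[Y_0]\subset\Ker\theta$, formula (\ref{bracket}) gives $h\C[Y]\theta\subset\Lie(V)$. Let $\chi$ be a character that is nontrivial on $C$. The automorphism $\exp(\chi\delta)$ preserves $h$ and $\Lie(V)$, and sends $\theta$ to $\theta\pm\theta(\chi)\delta$. As $\theta(\chi)$ is invertible, $(\pi,h,V)$ is a dense fibration.

If $d=1$, then $Y_0\simeq\C$ and we can take $h=1$. These fibrations are then transversal to $X$ and span all tangent spaces. Let $d\ge2$ and $y\in Y$. Varying $C$ and conjugating $(\delta,s)$ by automorphisms of $Y_0$, we get finitely many fibrations whose modules $hV$ span $T_yY$. By Lemma \ref{position} with $e=d-1$, their pull-backs by suitable automorphisms close to the identity are transversal to $X$, and they still span $T_yY$. In both cases Theorem \ref{criterion} applies.
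\end{proof}

\begin{theorem}\label{groups}
Let $G$ be a connected linear algebraic group that is neither a torus nor $\C_+$, and let $G_0$ be the intersection of the kernels of its characters. Let $X\subset G$ be a closed algebraic subset of codimension at least $2$ that contains no coset of $G_0$. Then $G$ has the Anders\'en-Lempert property along $X$. In particular, $\C^n$ $(n\ge2)$ and all connected semi-simple groups have this property along every closed algebraic subset of codimension at least $2$.
\end{theorem}

\begin{proof}
By the Levi decomposition, $G_0$ is the semi-direct product of the unipotent radical $R\simeq\C^m$ and a connected semi-simple group $S$, and $G$ is the semi-direct product of $G_0$ and a torus $\T$. Thus $G\simeq\T\times G_0$ as a variety, and the fibers over $\T$ are the cosets of $G_0$. The group $G_0$ has positive dimension. It is flexible, because its Lie algebra is spanned by nilpotent elements. If $\T$ is nontrivial, we are done by Proposition \ref{torus}. So let $G=G_0$; then $\dim G\ge2$.

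If $R$ is nontrivial, then $G\simeq\C\times Y_1$ with $Y_1$ flexible of positive dimension. The derivative along $\C$ and any nonzero locally nilpotent derivation on $Y_1$ commute and are compatible, so Corollary \ref{pair} applies. Semi-simple groups of rank 1 are covered by Example \ref{sl2}.

Let $G$ be semi-simple of rank at least 2. Its root system contains a closed subsystem of type $A_1\times A_1$ or $A_2$ (in $B_2$ and $G_2$ take the long roots). Hence $G$ has a subgroup $H$ that is a quotient of $SL_2(\C)\times SL_2(\C)$ or of $SL_3(\C)$ by a finite central subgroup. On the product, one-parameter unipotent subgroups of the two factors give a commuting compatible pair. On $SL_3(\C)$, with rows $r_1,r_2,r_3$, let the flow of $\delta_i$ add a multiple of $r_i$ to $r_3$, for $i=1,2$. These flows commute, and $\Ker\delta_i$ contains the entries of $r_1$, $r_2$ and $r_i\times r_3$. The identity $(r_2\times r_3)\times(r_3\times r_1)=r_3$ shows that the pair is compatible.

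In both cases the pair is given by left multiplication by a subgroup $\C_+^2$. Compatibility of such a pair is inherited by finite quotients \cite[Lemma 3.6]{KK}. It also passes from $H$ to the total space of a principal $H$-bundle over an affine variety \cite[Corollary 3.10]{KK}, and in particular to $G$. Corollary \ref{pair} concludes the proof.
\end{proof}

\section{Failure of density in the codimension 2 case.}

{\bf Motivation.} We now show that the automorphisms constructed above do not, in general, come from complete fields vanishing on $X$. The obstruction concerns the initial form of a complete field at a zero, i.e. its nonzero homogeneous part of lowest degree. This form is a limit of rescaled copies of the field, an observation familiar from the study of semi-complete fields \cite{GR}. That limits of complete fields have simply connected time domains goes back to Forstneri\v c \cite{F1}. Complete Laurent polynomial fields on tori were described by Anders\'en \cite{A2}, but our fields need not be complete, so we give a separate argument.

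\begin{definition}
A holomorphic vector field on a complex manifold is called \emph{simple} if each germ at $0\in\C$ of an integral curve extends to a simply connected domain $\Omega\subset\C$, and $\Omega$ contains every path from $0$ along which this germ can be continued.
\end{definition}

\begin{lemma}\label{limit}
Let $M$ be a closed submanifold of a Euclidean space, exhausted by increasing open sets $M_j$. If simple fields $v_j$ on $M_j$ converge locally uniformly to $v$, then $v$ is simple.
\end{lemma}

\begin{proof}
Let $\gamma_j:\Omega_j\to M_j$ be the maximal integral curves through a given point. Consider the points of $\C$ that have a neighborhood on which the $\gamma_j$ are defined and uniformly bounded for all large $j$. Let $\Omega$ be the component of this open set that contains $0$. By Vitali's theorem, the $\gamma_j$ converge on $\Omega$ to an integral curve $\gamma$ of $v$. A Jordan curve in $\Omega$ lies in $\Omega_j$ for large $j$, together with its interior. By the maximum principle this interior lies in $\Omega$, so $\Omega$ is simply connected. Finally, suppose that $\gamma$ continues along some path. By continuous dependence on the field, the $\gamma_j$ with large $j$ continue, with a uniform bound, along a fixed chain of discs covering this path. These discs lie in $\Omega_j$, and so the path lies in $\Omega$.
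\end{proof}

\begin{corollary}\label{initial}
Let $v\neq0$ be a complete holomorphic field on a connected affine algebraic manifold $Y$, and let $x_1,\dots,x_n\in\C[Y]$ be local coordinates centered at $o\in Y$. Then the initial form of $v$ at $o$ is simple on $\C^n$.
\end{corollary}

\begin{proof}
For small $\eta$, the coordinates identify the component of $\{\max|x_i|<\eta\}$ that contains $o$ with a polydisc. By the maximum principle, the components of its preimage under an entire curve are simply connected. So $v$ is simple on this polydisc. If $v$ has order $d$ at $o$, its initial form is the limit of the simple fields $\epsilon^{-d}v(\epsilon x)$ as $\epsilon\to0$.
\end{proof}

\begin{example}\label{curve}
Let $X\subset\C^3$ be the curve $(x,y,z)=(t^6,t^8,t^9)$. Its ideal is generated by $z^2-x^3$ and $y^3-x^4$. A holomorphic field vanishing on $X$ has the form $z^2(a_1\partial_x+a_2\partial_y+a_3\partial_z)+O(3)$ with constant $a_i$. If it is complete, then $a_3=0$ by Corollary \ref{initial}, since otherwise the nonzero solutions of $\dot z=a_3z^2$ have an isolated pole. Brackets of fields vanishing on $X$ have order at least 3. Hence $(z^2-x^3)\partial_z$ is not in the closed Lie algebra generated by the complete fields vanishing on $X$.
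\end{example}

To treat arbitrary powers of the ideal we need a polynomial that divides no initial form at all.

\begin{notation}\label{newton}
Let $\T$ be a torus whose character lattice $M$ has rank $r+1$. An algebraic vector field on $\T$ is a finite sum $v=\sum_{m\in M}x^mD_{\lambda_m}$, where $\lambda_m\in\Hom(M,\C)$ and $D_\lambda x^u=\lambda(u)x^u$. Let $\supp v=\{m:\lambda_m\ne0\}$, and let $P(v)\subset M_\R$ be its convex hull. We call $v$ \emph{homogeneous} if $P(v)$ lies in an affine hyperplane not containing $0$. We call it \emph{full} if, in addition, $\dim P(v)=r$.

Let $v$ be homogeneous and let $\Gamma$ be a face of $P(v)$. Set $M_\Gamma=M\cap\Span\Gamma$ and
$$v^\Gamma=\sum_{m\in\Gamma}x^mD_{\lambda_m|M_\Gamma}.$$
This is a homogeneous field on the quotient torus with character lattice $M_\Gamma$.

\emph{If $v$ is simple, then so is $v^\Gamma$.} Indeed, let $\mu$ be a linear function that attains its minimum $\mu_0$ on $P(v)$ exactly along $\Gamma$. For $\epsilon>0$ the fields $\sum\epsilon^{\mu(m)-\mu_0}x^mD_{\lambda_m}$ are constant multiples of translates of $v$. By Lemma \ref{limit}, their limit $\sum_{m\in\Gamma}x^mD_{\lambda_m}$ is simple. This limit projects to $v^\Gamma$, and its integral curves are recovered from their projections by quadratures. So an integral curve and its projection continue along the same paths.
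\end{notation}

\begin{lemma}\label{edge}
For $r=1$ no simple field is full.
\end{lemma}

\begin{proof}
In suitable coordinates $(s,y)$ on $(\C^*)^2$ a full field has the form
$$v=y^e\big(a(s)\,s\partial_s+b(s)\,y\partial_y\big),$$
where $e\ne0$ and $a,b$ are Laurent polynomials. Suppose that $v$ is simple. If $a=0$, then $y^{-e}$ is a nonconstant affine function of time on a general integral curve. This curve continues along exactly those paths that avoid one point of $\C$, a contradiction.

So $a\ne0$. Let $C=\C^*\setminus a^{-1}(0)$ and let $\tilde C$ be its universal cover. Integrating
$$\frac{dy}{y}=\frac{b\,ds}{sa},\qquad dt=\frac{ds}{y^esa}$$
from a base point with $t=0$, we get holomorphic functions $y$ and $t$ on $\tilde C$. Locally, $(s,y)$ as a function of $t$ is an integral curve of $v$. Let $\gamma:\Omega\to(\C^*)^2$ be the maximal extension of its germ at the base point. By simplicity, $t(\tilde C)\subset\Omega$ and $(s,y)=\gamma\circ t$. The set $\{a(s)=0\}$ is invariant, so the first coordinate of $\gamma$ maps $\Omega$ to $C$. It lifts to a map $\Omega\to\tilde C$ that is a left inverse of $t$. Hence $t$ is injective.

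A deck transformation multiplies $y$ by a constant, and so acts on $t$ by an affine map. Thus the free group $\pi_1(C)$ embeds in the solvable group of affine maps of $\C$. This forces $C=\C^*$, i.e. $a=cs^j$. Now $t$ is an injective entire function of $\log s$, and hence an affine one. Therefore $y^ea$ is constant on $\tilde C$, which means that $eb+ja=0$. Then $\supp v$ is a single point, a contradiction.
\end{proof}

\begin{lemma}\label{face}
Let $r\ge2$ and let $v$ be simple and full. There is no real linear function $\nu\ge0$ on $P=P(v)$ such that the face $\Xi=P\cap\Ker\nu$ has dimension $r-1$ or $r-2$, and $\lambda_m\in\C\nu$ for all $m\in\Xi$.
\end{lemma}

\begin{proof}
We argue by induction on $r$, assuming that $\nu$ exists. Choose a face $\Theta$ of $\Xi$ of dimension $r-3$ (empty if $r=2$). In this proof, facets and ridges are the faces of $P$ of dimensions $r-1$ and $r-2$ that contain $\Theta$. They are arranged like the sides and vertices of a polygon. In particular, there are equally many of each.

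If a facet $\Gamma$ equals $\Xi$, then $v^\Gamma=0$. If $\Gamma\neq\Xi$, then $\nu|M_\Gamma\neq0$, so all vertices of $\Xi\cap\Gamma$ belong to $\supp v^\Gamma$.

\emph{Claim.} For no facet $\Gamma$ is the field $v^\Gamma$ full.

For $r=2$ this is Lemma \ref{edge}. Let $r\ge3$ and $\Gamma\ne\Xi$. Then $\nu|M_\Gamma$ cuts out the face $\Xi\cap\Gamma$ of $P(v^\Gamma)$. This face contains $\Theta$, so it has dimension $r-2$ or $r-3$. The coefficients of $v^\Gamma$ on it are multiples of $\nu|M_\Gamma$. The Claim follows from the induction hypothesis.

Say that a facet $\Gamma$ \emph{sees} a ridge $R\subset\Gamma$ if some vertex of $R$ outside $\Theta$ belongs to $\supp v^\Gamma$. Every ridge $R$ is seen by at least one of its two facets. Indeed, these facets together span $M_\R$, and $\lambda_m\ne0$ for each vertex $m$ of $R$. On the other hand, no facet $\Gamma$ sees both of its ridges. Otherwise $\Gamma\ne\Xi$, and $\supp v^\Gamma$ contains the vertices of $\Theta$ and one more vertex of each of the two ridges. These points span $\Gamma$ affinely, contrary to the Claim.

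By counting, each facet sees exactly one ridge, and each ridge is seen by exactly one facet. But if $\Xi$ is a facet, it sees no ridge, and if $\Xi$ is a ridge, it is seen by both of its facets. This is a contradiction.
\end{proof}

\begin{proposition}\label{divisible}
Let $r\ge1$, and let $f\in\C[\T]$ have an $r$-dimensional Newton polytope. Then every simple homogeneous field divisible by $f$ is zero.
\end{proposition}

\begin{proof}
Suppose that $v=fw\ne0$ is simple and homogeneous. The polytope $P(v)$ is the Minkowski sum of the Newton polytope of $f$ and $P(w)$. So $v$ is full, and for $r=1$ we are done by Lemma \ref{edge}.

Let $r\ge2$, and use induction. Choose a linear function $\mu$ whose minimum on the Newton polytope of $f$ is attained along a face of dimension $r-1$. Then its minimum on $P(v)$ is attained along a face $\Xi$ of dimension $r-1$. The part of $v$ supported on $\Xi$ is the product of the $\mu$-lowest parts of $f$ and $w$. Hence $v^\Xi$ is divisible by a monomial multiple of the lowest part of $f$, whose Newton polytope has dimension $r-1$. By induction $v^\Xi=0$. Thus all $\lambda_m$ with $m\in\Xi$ are multiples of a linear function $\nu$ with kernel $\Span\Xi$. Since $v$ is homogeneous, $\Ker\nu\cap P(v)=\Xi$, and we can choose $\nu\ge0$ on $P(v)$. This contradicts Lemma \ref{face}.
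\end{proof}

\begin{theorem}\label{obstruction}
In the situation of Corollary \ref{initial}, with $n\ge2$, the initial form of $v$ is not divisible by
$$f=x_1\cdots x_n(x_1+\dots+x_n).$$
\end{theorem}

\begin{proof}
Suppose that it is, and let $d\ge n+1$ be its degree. The initial form is simple on $\C^n$ and vanishes on the coordinate hyperplanes. Hence $(\C^*)^n$ is invariant, and the restriction to it is simple. The support of this restriction lies in the hyperplane $m_1+\dots+m_n=d-1$. The Newton polytope of $f$ has dimension $n-1$. This contradicts Proposition \ref{divisible}.
\end{proof}

\begin{theorem}\label{failure}
Let $Y$ be a connected affine algebraic manifold of dimension $n\ge3$, and let $1\le k\le n-2$ and $\ell\ge1$. There is an irreducible closed subvariety $X\subset Y$ of dimension $k$, smooth outside one point, with the following property. The closure of the Lie algebra generated by the complete holomorphic fields vanishing on $X$ does not contain all algebraic fields with coefficients in $I^\ell$, where $I\subset\C[Y]$ is the ideal of $X$.
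\end{theorem}

\begin{proof}
Choose $o\in Y$, with maximal ideal $\mgoth$, and let $x_i$ and $f$ be as above. Fix $q>\ell(n+1)$. Let $E\subset\mgoth^q$ be spanned by a finite set of generators of $\mgoth^q$ and by their products with the coordinates of $\C^N\supset Y$. This linear system embeds $Y\setminus\{o\}$ in a projective space. Take general $g_0,\dots,g_{n-k-1}\in E$, set $F=f+g_0$, and let $X$ be the subscheme
$$F=g_1=\dots=g_{n-k-1}=0 .$$
It contains $o$, and all its components have dimension at least $k\geq1$. By Bertini's theorems, $X\setminus\{o\}$ is smooth and irreducible of dimension $k$. So $X$ is a generically reduced complete intersection, and hence it is reduced. Therefore these equations generate both $I$ and the analytic ideal sheaf of $X$.

Near $o$, a holomorphic field vanishing on $X$ thus has the form $fw+O(q)$ with $w$ holomorphic. If its order at $o$ is less than $q$, its initial form is divisible by $f$. By Theorem \ref{obstruction}, every complete field vanishing on $X$ has order at least $q$ at $o$. The fields of order at least $q$ form a closed Lie algebra. It does not contain $F^\ell\xi$ for an algebraic field $\xi$ with $\xi(o)\ne0$, since this field has order $\ell(n+1)<q$.
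\end{proof}

\begin{corollary}
Let $X\subset\C^n$ be a variety constructed in the proof of Theorem \ref{failure}, and let $\cI$ be its ideal sheaf. The flows of the complete holomorphic fields vanishing on $X$ do not generate a dense subgroup of $\Aut(\C^n,\cI)$.
\end{corollary}

\begin{proof}
All these flows have the same $(n+1)$-jet at $o$ as the identity. For a small nonzero time, the local flow of $F\xi$ has a different $(n+1)$-jet. By Lemma \ref{hull} (3) and Theorem \ref{groups}, this local flow is a limit near $o$ of elements of $\Aut(\C^n,\cI)$.
\end{proof}

\begin{remark}
(1) By Theorem \ref{failure}, the condition on tangent spaces in \cite[Theorem 6]{KK} cannot be dropped. Moreover, the order of vanishing in \cite[Theorem 4]{KK} and \cite[Theorem 2.15]{K2} has no bound independent of $X$, in any manifold of dimension at least 3.

(2) In Theorem \ref{groups} one cannot allow hypersurfaces or arbitrary analytic subsets. The complement of a hypersurface in $\C^n$ can be hyperbolic, and there are holomorphically embedded lines that no nontrivial automorphism fixes pointwise (see \cite[Remark 4.5]{KK}).

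(3) Two questions remain open. We do not know whether the condition on cosets in Theorem \ref{groups} is needed when $G$ has nontrivial characters. Nor do we know whether the conclusion of Corollary \ref{pair} holds for every flexible manifold with the density property.
\end{remark}

\end{document}
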